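\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,fullpage}

\def\bs{\backslash}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{\mathcal{A}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\PGL{\operatorname{PGL}}
\def\PGSP{\operatorname{PGSp}}
\def\Ind{\operatorname{Ind}}
\def\wt{\mathrm{wt}}
\def\spin{\mathrm{spin}}
\def\st{\mathrm{st}}
\def\ext{\mathrm{ext}}
\def\aff{\mathrm{aff}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Zeta and L-functions of finite quotients of apartments via a permutation character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the identity of Kang, Li and Wang which expresses a Langlands $L$-function through zeta functions of geodesic walks and galleries on a finite quotient of the apartment of $\PGL_3$ or $\PGSP_4$. All functions involved are written in terms of one permutation character of the extended affine Weyl group. The identity (Theorem \ref{main}) then follows because this character is a class function vanishing on nontrivial torsion elements. The argument does not distinguish tori from Klein bottles, and it also gives the correct identity for quotients by groups that do not preserve the types of vertices.
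\end{abstract}

\maketitle

\section{Introduction}

A finite quotient of the Bruhat--Tits building of a $p$-adic group $G$ carries two kinds of generating functions. On the spectral side there are Langlands $L$-functions, formed from unramified representations. On the geometric side there are zeta functions, which count closed geodesics. For $G=\PGL_2$, Ihara \cite{Ih} proved that the two agree up to an elementary factor, and Hashimoto \cite{Ha} and Bass \cite{Ba} carried his theorem to more general quotients of trees.

In rank two, closed galleries have to be counted along with closed walks. The resulting identities are due to Kang and Li \cite{KL1} for $\PGL_3$, with further proofs in \cite{KLW1, KL2}, and to Fang, Li and Wang \cite{FLW} for $\PGSP_4$. Deitmar and Kang \cite{DK} studied an analogue over the field with one element, in which $G$ is replaced by its extended affine Weyl group $W_\ext$ and the building by one apartment $\A$. In that setting, the main theorem of Kang, Li and Wang \cite[Theorem 5.3]{KLW2} is an Ihara identity for the quotients $\Ga\bs\A$ attached to $\PGL_3$ and $\PGSP_4$. Their proof treats tori and Klein bottles separately. For a Klein bottle they find a presentation of $\Ga$, list its classes of glide reflections, count lattice points in fundamental domains, and compare rational and semi-rational geodesics on a double cover. This produces two explicit correction factors, which are matched by a parity analysis.

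More recently, Kang and Yu \cite{KY} obtained an identity for the buildings of all $\PGL_n$ by a cohomological method. Kang and Wang \cite{KW} used a cochain homotopy to treat abstract complexes of type $\tilde A_2$, among them the simplicial quotients of the apartment of $\PGL_3$ by type-preserving groups. For the same complexes, Kang \cite{Ka} expressed the ratio of an edge and a chamber zeta function through conjugacy classes of $\Ga$, and traced the sign in the chamber factor to elements exchanging the two sides of a strip. These three papers concern type $\tilde A$. For the apartment of $\PGSP_4$ we know of no proof besides the original one.

Our aim is to prove \cite[Theorem 5.3]{KLW2}, for both groups at once, without examining the structure of $\Ga$. We express every function in the identity through the character $\theta$ of $L^2(\Ga\bs W_\ext)$. The ideas behind this translation are known. Proposition \ref{L} recasts the trace computation of \cite[Theorem 3.2]{KLW2}, and moving along a walk or gallery by right multiplication is the apartment version of the Hecke operators used in \cite{Ha, KL1, FLW, KLW2}. What we add is the comparison. Discarding torsion elements reduces the discrepancy between the $L$-function and the zeta function of walks to a single value of $\theta$ in each degree, and one conjugation identifies that value. Only Schur's lemma and Frobenius reciprocity are quoted. The separate identity for buildings in \cite[\S 6]{KLW2} is not considered here.

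The material is arranged in three sections. The apartments and the character $\theta$ are described in \S2. In \S3 we compute and compare the $L$-function and the zeta function of walks. Galleries are treated in \S4, which ends with the identity, Theorem \ref{main}.

\section{Preliminary}

\subsection{Apartments and weights}
We follow the notation of \cite{KLW2}. The apartment $\A$ is a Euclidean plane containing the coweight lattice $\La$. For a representation $\pi$ of the dual group $\hat G(\C)$, let $\wt(\pi)\subset\La$ be its weights, $\wt'(\pi)$ the nonzero ones, and $\epsilon(\pi)$ the multiplicity of the weight $0$. Each group comes with two representations.
\begin{itemize}
\item For $G=\PGL_3$, the lattice $\La$ is spanned by three unit vectors with sum zero. They are the weights of $\pi_1$, and their negatives are the weights of $\pi_2$.
\item For $G=\PGSP_4$, we have $\La=\Z^2$. The weights of $\pi_\spin$ are $(\pm1,0)$ and $(0,\pm1)$. Those of $\pi_\st$ are $(\pm1,\pm1)$ and $0$.
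\end{itemize}
The $1$-skeleton of $\A$ is the union of the lines through points of $\La$ parallel to these nonzero weights. It cuts $\A$ into triangles, called chambers. Throughout, $\pi$ is either of the two representations and $\pi'$ is the other. Put $n_{\pi_\spin}=2$ and $n_{\pi_1}=n_{\pi_2}=n_{\pi_\st}=1$.

In every case $\wt'(\pi)$ is the vertex set of an equilateral triangle or a square, whose full symmetry group is the Weyl group $W$. Call two weights \emph{adjacent} if they are the ends of a side. Then $W$ acts simply transitively on ordered pairs of adjacent weights, so $|W|=2|\wt'(\pi)|$. Fix one such pair $(\la,\mu)$. The lists above show that
\begin{equation}\label{sum}
\la+\mu=n_{\pi'}\la' \qquad\text{for some }\la'\in\wt'(\pi').
\end{equation}
Let $s\in W$ be the reflection fixing $\la$, and $r\in W$ the reflection exchanging $\la$ and $\mu$. The stabilizers of $\la$ and $\la'$ in $W$ are $\{1,s\}$ and $\{1,r\}$, respectively.

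Write $t_x$ for the translation by $x$. The group $W_\ext=\La\rtimes W$ consists of the isometries $t_xw$ with $x\in\La$ and $w\in W$, and $wt_x=t_{wx}w$. Its type-preserving subgroup is $W_\aff=\La_r\rtimes W$, where $\La_r$ is the coroot lattice. For $\PGSP_4$, the lattice $\La_r$ consists of the points of $\Z^2$ with even coordinate sum.

\subsection{The permutation character}
Let $\Ga$ be a torsion-free subgroup of finite index in $W_\ext$. Points of $\A$ have finite stabilizers in $W_\ext$, so $\Ga$ acts freely on $\A$. Put $\A_\Ga=\Ga\bs\A$ and $N=|\Ga\bs W_\ext/W|$. Right translation makes $L^2(\Ga\bs W_\ext)$ a finite-dimensional unitary representation of $W_\ext$, with character
$$\theta(g)=\#\{\Ga h\in\Ga\bs W_\ext~:~hgh^{-1}\in\Ga\}.$$
This is a class function, and since $\Ga$ is torsion-free,
\begin{equation}\label{torsion}
\theta(g)=0\qquad\text{if $g\ne1$ has finite order.}
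\end{equation}
We extend $\theta$ linearly to the group algebra. For a subgroup $H$ of $W$, the element $e_H=|H|^{-1}\sum_{h\in H}h$ acts as the projection onto the $H$-fixed vectors. All series below are formal power series in $u$.

\begin{proposition}\label{cycles}
Suppose that $g\in W_\ext$ commutes with every element of a subgroup $H$ of $W$. Let $c$ run through the cycles of right multiplication by $g$ on $\Ga\bs W_\ext/H$. Then
$$\log\prod_c(1-u^{|c|})^{-1}=\sum_{n\ge1}\theta(g^ne_H)\frac{u^n}{n}.$$
\end{proposition}

\begin{proof}
The coefficient of $u^n/n$ on the left is the sum of the cycle lengths $|c|$ dividing $n$, that is, the number of fixed points of $g^n$. This is the trace of $g^n$ on the $H$-fixed vectors of $L^2(\Ga\bs W_\ext)$, which equals $\theta(g^ne_H)$.
\end{proof}

\section{L-functions and zeta functions of geodesic walks}

\subsection{L-functions}
For each irreducible constituent $\rho$ of $L^2(\Ga\bs W_\ext)$, choose a character $\chi_\rho$ of $\La$ occurring in $\rho$. One calls $\rho$ unramified if it contains a nonzero $W$-fixed vector, and sets
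$$L(\Ga\bs W_\ext,\pi,u)=\prod_{\rho\ \mathrm{unramified}}\ \prod_{\nu\in\wt(\pi)}(1-\chi_\rho(\nu)u)^{-1},$$
with the constituents counted according to multiplicity.

\begin{proposition}\label{L}
We have
$$\log\Big((1-u)^{\epsilon(\pi)N}L(\Ga\bs W_\ext,\pi,u)\Big)=\sum_{n\ge1}N_n\frac{u^n}{n},
\qquad N_n=\frac12\sum_{w\in W}\theta(t_{n\la}w).$$
For $G=\PGL_3$, the $L$-functions of $\pi_1$ and $\pi_2$ are equal.
\end{proposition}

\begin{proof}
By Frobenius reciprocity $\rho$ embeds in $\Ind_\La^{W_\ext}\chi_\rho$, whose restriction to $W$ is the regular representation. Hence the trace of $e_W$ on $\rho$ is $1$ if $\rho$ is unramified and $0$ otherwise. In particular there are $\theta(e_W)=N$ unramified constituents, so $(1-u)^{\epsilon(\pi)N}$ cancels the factors with $\nu=0$.

The element $z_n=\sum_{\nu\in\wt'(\pi)}t_{n\nu}$ is central in the group algebra. By Schur's lemma it acts on $\rho$ as a scalar, and evaluating on a $\chi_\rho$-eigenvector shows that the scalar is $\sum_{\nu}\chi_\rho(\nu)^n$. The coefficient of $u^n/n$ in the logarithm is therefore
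$$\sum_{\rho\ \mathrm{unramified}}\ \sum_{\nu\in\wt'(\pi)}\chi_\rho(\nu)^n=\theta(z_ne_W)=|\wt'(\pi)|\,\theta(t_{n\la}e_W)=N_n,$$
where the middle equality holds because the elements $t_{n\nu}e_W$ are conjugate under $W$. Finally, the $\chi_\rho$ are unitary, so passing from $\pi_1$ to $\pi_2$ replaces this coefficient by its complex conjugate. As $N_n$ is real, the two $L$-functions agree.
\end{proof}

\subsection{Geodesic walks}
A closed walk in the $1$-skeleton of $\A_\Ga$ is a \emph{$\pi$-geodesic} if, when repeated indefinitely, it lifts to a straight line directed by a weight $\nu\in\wt'(\pi)$. The points of $\La$ divide such a line into steps from $x$ to $x+\nu$, and the length $l(c)$ of the closed walk $c$ is its number of steps. A closed walk is primitive if it is not a proper power, and closed walks differing only in their starting points are equivalent. The zeta function of walks is
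$$Z(\A_\Ga,\pi,u)=\prod_c(1-u^{l(c)})^{-1},$$
taken over the classes of primitive closed $\pi$-geodesics.

These classes are the cycles of the permutation $(x,\nu)\mapsto(x+\nu,\nu)$ of $\Ga\bs(\La\times\wt'(\pi))$. The map $t_xw\mapsto(x,w\la)$ identifies $\Ga\bs W_\ext/\{1,s\}$ with this set. Since $t_xw\,t_\la=t_{x+w\la}w$, the permutation is right multiplication by $t_\la$. The same holds for $\pi'$, with $\la'$ and $r$ in place of $\la$ and $s$. Thus Proposition \ref{cycles} gives

\begin{proposition}\label{walks}
The coefficients of $u^n/n$ in $\log Z(\A_\Ga,\pi,u)$ and $\log Z(\A_\Ga,\pi',u)$ are, respectively,
$$\tilde N_n=\tfrac12\big(\theta(t_{n\la})+\theta(t_{n\la}s)\big)
\qquad\text{and}\qquad
\tilde N'_n=\tfrac12\big(\theta(t_{n\la'})+\theta(t_{n\la'}r)\big).$$
\end{proposition}

\subsection{Comparing $N_n$ and $\tilde N_n$}

\begin{proposition}\label{corner}
For all $n\ge1$, we have $N_n-\tilde N_n=\theta(t_{n\la}r)$.
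\end{proposition}

\begin{proof}
The elements of $W$ are $1$, $s$, $r$, $srs$, the nontrivial rotations and, in the case of the square, the reflection $-s$. If $w$ is a nontrivial rotation, then $t_{n\la}w$ is a rotation through the same angle about some point. If $w=-s$, then $w\la=-\la$ and $(t_{n\la}w)^2=1$. By \eqref{torsion}, these $w$ contribute nothing to $N_n$. The elements $1$ and $s$ together contribute $\tilde N_n$. Each of $r$ and $srs$ contributes $\frac12\theta(t_{n\la}r)$, because $t_{n\la}srs=s(t_{n\la}r)s^{-1}$.
\end{proof}

\section{Zeta functions of geodesic galleries}

\subsection{Geodesic galleries}
Let $x\in\La$ and $\nu\in\wt'(\pi)$. The chambers having a side on the segment from $x$ to $x+\nu$ form a rhombus with that segment as a diagonal; for $\PGSP_4$ it is a square. The rhombus together with the directed segment, its central edge, is a \emph{$\pi$-chamber}. A sequence $(C_i)_{i\in\Z}$ of $\pi$-chambers is a \emph{$\pi$-geodesic gallery} if the central edges form a walk without backtracking and $C_i\cup C_j$ has convex hull $C_i\cup C_{i+1}\cup\dots\cup C_j$ whenever $i<j$.

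As pictured in \cite[\S5.1]{KLW2}, this means that the directions $\nu_i$ of the central edges alternate between two adjacent weights. Indeed, $\nu_{i+1}=-\nu_i$ is backtracking, and if $\nu_{i+1}=\nu_i$, then $C_i$ and $C_{i+1}$ meet in one point and their union is not convex. So consecutive directions are adjacent. Suppose $\nu_{i+2}\neq\nu_i$. For $\PGL_3$ the set $C_i\cup C_{i+2}$ is then a trapezoid not containing $C_{i+1}$, and for $\PGSP_4$ the three squares form an L. Both violate the convex hull condition. Conversely, alternating directions give successive rhombi along a straight strip, and these satisfy the condition.

\begin{center}
\begin{tikzpicture}[scale=1.2]
\fill[green!30] (1,0)--(2,0)--(1.5,.866)--(.5,.866)--cycle;
\draw (-.2,0)--(4.2,0);
\draw (-.2,.866)--(4.2,.866);
\foreach \x in {0,1,2,3}{
\draw[red,very thick,->] (\x,0)--(\x+.5,.866);
\draw[red,very thick,->] (\x+.5,.866)--(\x+1,0);}
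\node at (2,-.4) {a $\pi_1$-geodesic gallery};
\end{tikzpicture}
\hspace{1cm}
\begin{tikzpicture}[scale=1.2]
\fill[green!30] (2,0) rectangle (3,1);
\draw (-.2,0)--(4.2,0);
\draw (-.2,1)--(4.2,1);
\foreach \x in {0,1,2,3,4}{\draw (\x,0)--(\x,1);}
\foreach \x in {0,2}{
\draw (\x,1)--(\x+1,0)--(\x+2,1);
\draw[blue,very thick,->] (\x,0)--(\x+1,1);
\draw[blue,very thick,->] (\x+1,1)--(\x+2,0);}
\node at (2,-.4) {a $\pi_\st$-geodesic gallery};
\end{tikzpicture}
\end{center}

A closed $\pi$-geodesic gallery $C$ in $\A_\Ga$ is a closed sequence of $l(C)$ $\pi$-chambers which, when repeated indefinitely, lifts to a $\pi$-geodesic gallery. Primitivity and equivalence have the same meaning as for walks, and
$$Z_2(\A_\Ga,\pi,u)=\prod_C(1-u^{l(C)})^{-1},$$
taken over the classes of primitive closed $\pi$-geodesic galleries.

A geodesic gallery is determined by $C_0$ and $C_1$, that is, by a triple $(x,\nu_0,\nu_1)$ in which $x\in\La$ is the initial point of the central edge of $C_0$ and $\nu_0,\nu_1$ are adjacent weights. As $\Ga$ acts freely, the images of $C_0$ and $C_1$ in $\A_\Ga$ determine the $\Ga$-orbit of the triple. So the classes above are the cycles of the permutation
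$$(x,\nu_0,\nu_1)\mapsto(x+\nu_0,\nu_1,\nu_0)$$
of the $\Ga$-orbits of triples. The bijection $t_xw\mapsto(x,w\la,w\mu)$ identifies $\Ga\bs W_\ext$ with the set of these orbits. Since $t_xw\,t_\la r=t_{x+w\la}wr$, the permutation is right multiplication by $t_\la r$. Taking $H=\{1\}$ in Proposition \ref{cycles}, we obtain

\begin{proposition}\label{galleries}
Let $g=t_\la r$. The coefficient of $u^n/n$ in $\log Z_2(\A_\Ga,\pi,u)$ is $\theta(g^n)$.
\end{proposition}

\subsection{The zeta identity}

\begin{theorem}\label{main}
Let $G=\PGL_3$ and $\{\pi,\pi'\}=\{\pi_1,\pi_2\}$, or $G=\PGSP_4$ and $\{\pi,\pi'\}=\{\pi_\spin,\pi_\st\}$. Let $\Ga$ be a torsion-free subgroup of finite index in $W_\ext$. If $\Ga\subset W_\aff$ or $\pi\ne\pi_\st$, then
\begin{equation}\label{identity}
(1-u)^{\epsilon(\pi)N}L(\Ga\bs W_\ext,\pi,u)=\frac{Z(\A_\Ga,\pi,u)\,Z(\A_\Ga,\pi',u^{2/n_{\pi'}})^{n_{\pi'}}}{Z_2(\A_\Ga,\pi,-u)}.
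\end{equation}
For $G=\PGSP_4$ and every such $\Ga$, type-preserving or not,
\begin{equation}\label{standard}
(1-u)^{N}L(\Ga\bs W_\ext,\pi_\st,u)=\frac{Z(\A_\Ga,\pi_\st,u)\,Z(\A_\Ga,\pi_\spin,u)\,Z(\A_\Ga,\pi_\spin,-u)}{Z_2(\A_\Ga,\pi_\st,-u)}.
\end{equation}
For $G=\PGL_3$ one also has $L(\Ga\bs W_\ext,\pi_1,u)=L(\Ga\bs W_\ext,\pi_2,u)$.
\end{theorem}

\begin{proof}
The last assertion is part of Proposition \ref{L}. Let $g=t_\la r$, so that $g^2=t_{\la+\mu}$. For $n\ge1$ and $k=\lfloor n/2\rfloor$,
\begin{equation}\label{conjugation}
t_{k\la}^{-1}\,(t_{n\la}r)\,t_{k\la}=t_{(n-k)\la+k\mu}\,r=
\begin{cases}
g^n&\text{if $n=2k+1$,}\\
g^nr&\text{if $n=2k$.}
\end{cases}
\end{equation}
Since $\theta$ is a class function, Proposition \ref{corner} gives
$$N_n-\tilde N_n+(-1)^n\theta(g^n)=
\begin{cases}
0&\text{if $n=2k+1$,}\\
\theta(g^{2k}r)+\theta(g^{2k})&\text{if $n=2k$.}
\end{cases}$$
By \eqref{sum}, $g^{2k}$ is the translation by $kn_{\pi'}\la'$, so the value for $n=2k$ is $2\tilde N'_{kn_{\pi'}}$. Multiply by $u^n/n$ and sum over $n$. By Propositions \ref{L}, \ref{walks} and \ref{galleries}, the result is
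$$\log\frac{(1-u)^{\epsilon(\pi)N}L(\Ga\bs W_\ext,\pi,u)\,Z_2(\A_\Ga,\pi,-u)}{Z(\A_\Ga,\pi,u)}=\sum_{k\ge1}\tilde N'_{kn_{\pi'}}\frac{u^{2k}}{k}.$$

If $\pi\ne\pi_\st$, then $n_{\pi'}=1$ and the right side is $\log Z(\A_\Ga,\pi',u^2)$, which proves \eqref{identity}. If $\pi=\pi_\st$, then $n_{\pi'}=2$ and the right side is $\log Z(\A_\Ga,\pi_\spin,u)+\log Z(\A_\Ga,\pi_\spin,-u)$, which proves \eqref{standard}. If moreover $\Ga\subset W_\aff$, then $\Ga$ preserves the parity of the coordinate sum on $\Z^2$, while each step of a $\pi_\spin$-geodesic changes it. Closed $\pi_\spin$-geodesics then have even length, so $Z(\A_\Ga,\pi_\spin,u)$ is even in $u$ and \eqref{standard} becomes \eqref{identity}.
\end{proof}

\begin{remark}
The inclusion $\Ga\subset W_\aff$ is a standing assumption in \cite{KLW2}, made at the start of \S3 there, although the statement of \cite[Theorem 5.3]{KLW2} mentions only $W_\ext$. Theorem \ref{main} shows that the assumption is unnecessary for $\pi_1$, $\pi_2$ and $\pi_\spin$. For $\pi_\st$ it cannot simply be dropped. Indeed, for $\Ga=\La$ we have $N=1$, $Z_2(\A_\Ga,\pi_\st,u)=(1-u^2)^{-4}$, and
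$$(1-u)L(\Ga\bs W_\ext,\pi_\st,u)=Z(\A_\Ga,\pi_\st,u)=Z(\A_\Ga,\pi_\spin,u)=(1-u)^{-4},$$
so \eqref{standard} holds and \eqref{identity} fails.
\end{remark}

\begin{remark}
The conjugation \eqref{conjugation} has a geometric meaning. The difference $N_n-\tilde N_n$ counts the straight walks of length $n$ that close up with a corner. Such a walk is closed by a glide reflection, whose axis passes through the midpoint of the lifted walk, and \eqref{conjugation} moves the base point $\lfloor n/2\rfloor$ steps toward that midpoint. For even $n$ the axis is a $\pi'$-geodesic in the $1$-skeleton. For odd $n$ it is the middle line of a $\pi$-geodesic gallery.
\end{remark}

\end{document}
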